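# Rational solutions of the fourth $q$-Painlevé equation at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $q$ a root of unity, we determine all solutions of the fourth $q$-Painlevé equation that are rational in a fractional power of the independent variable. The infinite families are given by a determinant formula and are parametrized by Mordell–Weil groups of rank 2, 6, 10 or 14. When $q^2$ has odd order, they include solutions that are not Bäcklund transforms of the $q$-Hermite or $q$-Okamoto solutions.

## Introduction

Every rational solution of the fourth Painlevé equation is a Bäcklund transform of one of two seeds [Mur], and is expressed by generalized Hermite or Okamoto polynomials [NY]. Kajiwara, Noumi and Yamada [KNY1] introduced the $q$-difference analogue $q\mathrm P_{\rm IV}$ and found its affine Weyl group symmetry. They constructed Toeplitz determinant solutions whose entries are continuous $q$-Hermite–Weber functions, and $q$-Okamoto solutions, which are rational in the cube root of the independent variable. Later work treated systems of higher rank [KNY2], hypergeometric $\tau$ functions [Nak] and the monodromy of the $q$-Okamoto solutions [JR1]. These works do not decide whether further rational solutions exist.

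When $q$ is a root of unity, the space of initial values of a $q$-Painlevé equation carries a Halphen pencil [Sak, CT]. For $q\mathrm P_{\rm I}$, Joshi and Roffelsen [JR2] obtained the corresponding first integral from a Lax pair. A similar degeneration of the $q$-deformed dressing chain was studied in [SS]. Finding the rational solutions then becomes a Diophantine problem over a function field.

We solve this problem for $q\mathrm P_{\rm IV}$, for every root of unity and all parameter values. The two-seed picture turns out to be false here. If $q^2$ has odd order, there are infinitely many further solutions, rational in the 12th root of the independent variable. If the order is also prime to 5, there are others, rational in the 30th root. To our knowledge, neither the classification nor these solutions have appeared before.

Section 1 states the main theorem and sets up the symmetries, the local analysis and the first integral. Section 2 proves the theorem and gives the determinant formula. Section 3 displays one of the new solutions and discusses what remains open. The level curve of the first integral is analysed in Appendix A.

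## 1. $q\mathrm P_{\rm IV}$ at roots of unity

### 1.1 The equation and the main theorem

In terms of the variables $f_i,a_i,q,c$ of [KNY1], put
$$g_i=a_if_i,\qquad A_i=a_i^2,\qquad Q=A_0A_1A_2=q^2,\qquad z=g_0g_1g_2=q^2c^2,$$
with $i\in\mathbb Z/3$ and $A_i\in\mathbb C^*$. The time evolution of $q\mathrm P_{\rm IV}$ becomes
$$t(g)_i=A_ig_{i+1}\frac{h_{i+2}}{h_i},\qquad h_i=1+g_i+g_ig_{i+1}.\tag{1}$$
It multiplies $z$ by $Q$. Note that
$$h_i-g_ih_{i+1}=1-z.\tag{2}$$

Throughout, $Q$ is a primitive $\ell$-th root of unity with $\ell\ge1$. We write $N=3\ell$, $Z=z^\ell$ and $\omega=e^{2\pi i/3}$. Fix $k\ge1$ and $p\in\mathbb C$ with $p^k=Q$, and set
$$K=\mathbb C(x),\qquad z=x^k,\qquad \sigma(x)=px.$$
A *solution* is a triple $g\in K^3$ with $g_0g_1g_2=z$, all $h_i\neq0$, and $\sigma(g)=t(g)$. As $k$ and $p$ vary, this covers every algebraic solution that has no branch point in $\mathbb C^*$.

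Let $n$ be the order of $p$, and put $X=x^n$ and $d=k\ell/n$. Then $\mathbb C(X)$ is the fixed field of $\sigma$, and $Z=X^d$. When $3\mid k$ we also put
$$y=x^{k/3},\qquad \zeta=p^{k/3},$$
so that $\sigma(y)=\zeta y$ and $\zeta^3=Q$. The order of $\zeta$ is $\ell$ or $N$.

**Theorem 1.1.** *Solutions exist only in the following two cases.*

**(I)** *$A_0^\ell=A_1^\ell=A_2^\ell=1$. There are exactly three solutions in $\mathbb C(z)$. If $3\mid k$ and $\zeta^\ell=1$, there are exactly three more, and they lie in $\mathbb C(y)$. There are no others.*

**(II)** *$A_0^\ell=A_1^\ell=A_2^\ell$ is a primitive cube root of unity, $3\mid k$, and $\zeta^\ell\ne1$. The solutions are in bijection with the group of $\mathbb C(X)$-rational points of the elliptic curve*
$$E:\quad (W-1)(W-Z)=ZU^3.\tag{3}$$
*This group is isomorphic to $\mathbb Z/3\times\mathbb Z^r$, where*
$$r=\begin{cases}2&4\nmid d,\ 10\nmid d,\\ 6&4\mid d,\ 10\nmid d,\\ 10&4\nmid d,\ 10\mid d,\\ 14&20\mid d.\end{cases}$$

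The bijection is made explicit in Theorem 2.2.

**Corollary 1.2.** *Every solution is rational in $z^{1/60}$, and in $z^{1/3}$ if $\ell$ is even. If $\ell$ is odd, then for suitable $A_i,k,p$ there are infinitely many solutions rational in $z^{1/12}$ but not in $z^{1/3}$. If $\gcd(\ell,10)=1$, the same holds with $z^{1/30}$ in place of $z^{1/12}$. None of these is a Bäcklund transform of a solution constructed in [KNY1].*

### 1.2 Bäcklund transformations

We use the symmetries found in [KNY1], and check that they are defined on every solution.

Put $g_i^*=A_i/g_i$. Direct computation gives
$$h_i(t(g)^*)=\frac{h_{i+1}}{g_{i+1}g_{i+2}},\qquad t(t(g)^*)=g^*.$$
Hence, if $g$ is a solution, then $g^*$ is a solution with $x$ and $\sigma$ replaced by $p/x$ and $\sigma^{-1}$. This exchanges $x=0$ and $x=\infty$.

The rotation $\pi$ shifts the indices. The reflection $s_0$ acts by
$$A\mapsto(A_0^{-1},A_0A_1,A_0A_2),\qquad g\mapsto\Bigl(\frac{g_0}{A_0},\ g_1\frac{A_0+g_0}{1+g_0},\ A_0g_2\frac{1+g_0}{A_0+g_0}\Bigr).$$
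It commutes with $t$ [KNY1, Theorem 1.1], and it sends $(h_0,h_1,h_2)$ to
$$\Bigl(\frac{(A_0+g_0)h_0}{A_0(1+g_0)},\ \frac{(1+t(g)_0)h_0}{1+g_0},\ h_2\Bigr).$$

If a solution has $g_0=-1$, then $h_0=-g_1$ and $h_2=1$, so (1) forces $A_0=1$. Applied to $g^*$, this shows that $g_0=-A_0$ also forces $A_0=1$. For $A_0=1$ we let $s_0$ be the identity. In all cases, therefore, $s_0$ and $\pi$ are bijections between solution sets, and they preserve the field $\mathbb C(g_0,g_1,g_2)$.

The group they generate contains the translation $A\mapsto(QA_0,Q^{-1}A_1,A_2)$ and its rotations. Also, $s_0$ inverts the common value of the $A_i^\ell$ when that value is a cube root of unity. We obtain the following.

**Lemma 1.3.** *All parameters occurring in case (I) form one orbit, and so do all parameters occurring in case (II).*

### 1.3 Behaviour at the origin

Local solutions at the origin were classified for $q\mathrm P_{\rm VI}$ in [Ohy]. We need a version for (1) that allows resonances.

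**Lemma 1.4.** *Let $\operatorname{ord}$ be a discrete valuation, trivial on $\mathbb C$, of a field containing nonzero elements $g_i$ with all $h_i\ne0$. Assume that $\operatorname{ord}t(g)_i=\operatorname{ord}g_i$, $\operatorname{ord}(1-z)=0$ and $k:=\operatorname{ord}z\ge0$. Then one of the following holds.*

- *Symmetric type: $\operatorname{ord}g_i=k/3$ and $\operatorname{ord}h_i=0$ for all $i$.*
- *Type $j$, for some $j\in\mathbb Z/3$: $\operatorname{ord}g_j=\operatorname{ord}h_{j+2}=k$, and the other four orders are $0$.*

*Proof.* Put $\kappa_i=\operatorname{ord}h_i$. By (1), $e=\operatorname{ord}g_i-\kappa_{i+2}$ does not depend on $i$. With $m=e+\sum\kappa_i$ we have $k=3m-2\sum\kappa_i$. The three terms of (2) have orders $\kappa_i$, $m-\kappa_i$ and $0$, and the minimum of these is attained at least twice.

If $m<0$, then all $\kappa_i=m/2$. This gives $\operatorname{ord}g_i=0$ and hence $\kappa_i\ge0$, a contradiction. So $m\ge0$ and $\kappa_i\in\{0,m\}$. If $m=0$, all orders vanish. If $m>0$ and $\nu$ of the $\kappa_i$ equal $m$, then $k=(3-2\nu)m$, so $\nu\le1$. The values $\nu=0$ and $\nu=1$ give the two types. ∎

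The *type* of a solution refers to the valuation at $x=0$.

**Lemma 1.5.**

(a) *For each $j$ there is at most one solution of type $j$, and it lies in $\mathbb C(z)$.*

(b) *A solution of symmetric type has $3\mid k$ and $g_i=\gamma_iy+\cdots$, where $\zeta\gamma_i=A_i\gamma_{i+1}$ and $\gamma_0\gamma_1\gamma_2=1$. There are three such $\gamma$. If two solutions with the same $\gamma$ first differ in the coefficient of $x^ay$, then $p^a$ is a primitive cube root of unity.*

(c) *Every solution satisfies $\sigma^Ng=g$.*

*Proof.* (a) Take $j=0$. Then $g_1,g_2,h_0,h_1$ are units of $\mathbb C[[x]]$, and
$$g_0=\frac z{g_1g_2},\qquad 1+g_2=g_0\Bigl(\frac{A_2h_1}{\sigma g_2}-g_2\Bigr),\qquad \sigma g_1=A_1g_2\,\frac{1+g_0(1+g_1)}{1+g_1(1+g_2)}.$$
Suppose that two solutions have the same $g_1,g_2$ modulo $x^a$, with $a\ge0$. These equations show in turn that they have the same $g_0$, $g_2$ and $g_1$ modulo $x^{a+k}$. Uniqueness follows by induction. Multiplying $x$ by a $k$-th root of unity preserves the set of solutions of type $0$, so the solution lies in $\mathbb C(z)$.

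(b) The relations for $\gamma$ are the leading terms of the equations. Write the second solution as $g_i(1+e_ix^a+\cdots)$ with $(e_i)\neq0$. Then $\sum e_i=0$, and the $h_i$ change only at order higher than $a$. So (1) gives $p^ae_i=e_{i+1}$, whence $p^{3a}=1$ and $p^a\ne1$.

(c) Only the symmetric type needs proof. The solutions $g$ and $\sigma^Ng$ have the same $\gamma$. If they first differed at $x^ay$, then $p^{Na}\ne1$, contrary to (b). ∎

### 1.4 Lax pair and first integral

We use a scalar form of the $2\times2$ Lax pair (compare [KNY2, JN]), together with the classical theory of commuting operators [BC, MM]. The facts needed are proved below.

Let $F\supset\mathbb C$ be a field, and let $S$ act on sequences $\psi:\mathbb Z\to F$ by $(S\psi)_i=\psi_{i+1}$. An *operator* of order $r$ is a sum $\sum_{j=0}^rc_jS^j$, where the $c_j$ are sequences and $c_r\neq0$. We call $c_r$ and $c_0$ its top and bottom coefficients. It is *periodic* if it commutes with $S^3$, and *regular* if $c_r$ and $c_0$ vanish nowhere.

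The kernel of a regular operator $D$ of order $r$ has dimension $r$, and its elements take arbitrary values at $r$ consecutive sites. Division with remainder therefore gives:

> $(*)$ An operator that annihilates $\ker D$ equals $D'D$ for a unique $D'$. If the given operator and $D$ are periodic, so is $D'$.

Define $u_0=1$ and $u_{i+1}=u_i/A_i$ for $i\in\mathbb Z$. Then $u_{i+3}=u_i/Q$, and $\rho_i=u_i^\ell$ has period 3. For $g\in(F^*)^3$ with $z\neq1$, put
$$L=L(g)=\frac ug\,(S-g)(S-1),\qquad B=B(g)=1+b\,(S-1),\qquad b_i=\frac{h_i}{1-z}.$$
Since $LS^3=QS^3L$, the operators
$$\mathsf U=L^\ell,\qquad \mathsf W=S^N$$
are periodic and commute with $L$.

By (2), $b_i=1+g_ib_{i+1}$. Let $\eta_0=1$, $\eta_{i+1}=g_i\eta_i$ and $\chi_i=b_i\eta_i$. Then $(S-1)\chi=-\eta$. Hence $\ker L$ is spanned by the constant sequence $1$ and by $\chi$, and $S^3\chi=z\chi$. Moreover, $B$ is the only operator of order at most one with $B1=1$ and $B\chi=0$.

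**Lemma 1.6.** *If all $h_i\ne0$, then $B$ is regular and $B\,L(g)=L(t(g))\,B$.*

*Proof.* The coefficients of $B$ are $b_i$ and $1-b_i=-g_ib_{i+1}$, so $B$ is regular. Write $\bar g=t(g)$. After cancelling the right factor $S-1$, the identity reads
$$(b_iS+1-b_i)\,\frac{u_i}{g_i}(S-g_i)=\frac{u_i}{\bar g_i}(S-\bar g_i)(b_{i+1}S+1-b_i).$$
The bottom coefficients agree. The top coefficients agree by (1). Both middle coefficients then equal $-b_iu_{i+1}-u_ib_{i+1}$. ∎

For $J\subset\mathbb Z/N$, call $i$ a *start* of $J$ if $i\in J$ and $i-1\notin J$. Define the polynomial
$$H(g)=\sum_{J\text{ with }\ell\text{ starts}}\ \prod_{i\in J}g_i\prod_{\text{starts }i}u_i^{-1}.\tag{4}$$
It arises from a trace, as does the integral in [JR2].

**Proposition 1.7.** *We have*
$$\mathsf W^2-(1+Z+H\,\mathsf U)\,\mathsf W+Z\prod_{i=0}^2\Bigl(1-\frac{\mathsf U}{\rho_i}\Bigr)=0.\tag{5}$$
*If $g$ and $g'$ have the same $Z$, and $DL(g)=L(g')D$ for a regular periodic $D$, then $H(g')=H(g)$. Furthermore,*
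$$H(t(g))=H(g),\qquad H(g^*)=H(g)/Z.\tag{6}$$

*Proof.* For the vector $(\psi_i,\psi_{i+1}-\psi_i)^T$, the equation $L\psi=\mu\psi$ has the transfer matrices
$$\begin{pmatrix}1&1\\ g_i\mu/u_i&g_i\end{pmatrix}.$$
Their product over $N$ steps has determinant $Z\prod_{i=0}^2(1-\mu^\ell/\rho_i)$ and trace
$$\sum_{J\subset\mathbb Z/N}\ \prod_{i\in J}g_i\prod_{\text{starts }i}\frac\mu{u_i}.$$
Shifting a set with $m$ starts by 3 multiplies its term by $Q^m$. Since $m\le N/2$, only $m=0$ and $m=\ell$ contribute. The trace is therefore $1+Z+H\mu^\ell$.

By the Cayley–Hamilton theorem, the left side of (5) annihilates $\ker(L-\mu)$ for all $\mu\notin\{u_i\}$. Expanding it in the form $\sum_j(\alpha_j+\beta_jS)L^j$, we conclude that it is zero.

An operator $D$ as in the statement transports (5) from $L(g)$ to $L(g')$, so $H(g')=H(g)$. Taking $D=B$ gives the first identity in (6). The second follows on replacing $J$ by its complement in (4), because $A_iA_{i+1}\cdots A_j=u_i/u_{j+1}$. ∎

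Let $\mathcal Z$ be the algebra of periodic operators that commute with $L$.

**Lemma 1.8.** *Either $\mathcal Z=F[V]$ for an operator $V$ of order $\ell$, or $\mathcal Z$ has no element of order $\ell$ and $\mathcal Z=F[\mathsf U]\oplus F[\mathsf U]\mathsf W$.*

*Proof.* The top coefficient $c$ of an element of order $r$ satisfies
$$c_i\,u_{i+r}/g_{i+r}=c_{i+2}\,u_i/g_i.$$
Since $c$ has period 3, it vanishes nowhere and is unique up to a scalar. Multiplying the relations for $i=0,1,2$ gives $Q^r=1$, so $\ell\mid r$. The operators $\mathsf U^j$ and $\mathsf U^j\mathsf W$ realize every nonnegative multiple of $\ell$ except $\ell$ itself. The lemma follows by induction on the order. ∎

## 2. Rational solutions

### 2.1 Restrictions on the parameters

**Proposition 2.1.** *Let $g$ be a solution. If $\sigma^\ell g=g$, then all $A_i^\ell=1$. If $\sigma^\ell g\ne g$, then the conditions of case (II) hold and $H(g)=0$.*

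*Proof.* We take $F=K$. Put $\Pi_m=B(\sigma^{m-1}g)\cdots B(\sigma g)B(g)$. This operator is regular and periodic, and
$$\Pi_m1=1,\qquad \Pi_mL=L(\sigma^mg)\Pi_m.$$
The kernel of $B(\sigma^jg)$ is a line, annihilated by $L(\sigma^jg)$, on which $S^3$ acts by $Q^jz$. By induction, $L^m=0$ on $\ker\Pi_m$, and the eigenvalues of $S^3$ on this space are $z,Qz,\dots,Q^{m-1}z$. For $m=\ell$ these are distinct, so
$$\mathsf U=0,\quad \mathsf W=Z\qquad\text{on }\ker\Pi_\ell.\tag{7}$$

*Step 1: $\sigma^\ell g=g$ if and only if $\mathcal Z$ has an element of order $\ell$.*

If $\sigma^\ell g=g$, then $\Pi_\ell$ is such an element. Conversely, let $\mathcal Z=K[V]$. Then $\mathsf U$ is quadratic in $V$, and $\mathsf W=w(V)$ with $w$ cubic.

The operator $V$ preserves the lines spanned by $1$ and by $\chi$. Its two eigenvalues there are distinct, because those of $\mathsf W$ are $1$ and $Z$. After an affine change of $V$ we have $V1=0$ and $V\chi=\chi$. Hence
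$$\mathsf U=\alpha V(V-1),\qquad w(0)=1,\qquad w(1)=Z,$$
for some $\alpha\in K^*$.

The greatest common divisor of $V(V-1)$ and $w(V)-Z$ is $V-1$. So $V-1$ annihilates $\ker\Pi_\ell$, by (7). By $(*)$ and $\Pi_\ell1=1$, we get $\Pi_\ell=1-V$. Thus $\Pi_\ell$ commutes with $L$, which means that $\sigma^\ell g=g$.

*Step 2: the case $\sigma^\ell g=g$.*

Take $V$ as in Step 1. The two roots of (5) are $w(V)$ and $w(1-V)$, so
$$w(V)\,w(1-V)=Z\prod_i\bigl(1-\alpha V(V-1)/\rho_i\bigr).$$
Taking the bottom coefficient at the site $i$ is a ring homomorphism, and it sends $\mathsf U$ to $\rho_i$. Hence each factor on the right has its roots in $K$. It follows that $w(V)=\prod_i(1-V/V_i)$, with $V_i\in K$ and $\alpha V_i(V_i-1)=\rho_i$.

For $\xi_i=1-1/V_i$ we obtain
$$\xi_0\xi_1\xi_2=Z=x^{k\ell},\qquad \rho_i\,(\xi_i-2+\xi_i^{-1})=\alpha\quad(i=0,1,2).$$
Suppose that some $\xi_i$ has order $\pm e\ne0$ at a point. Then $\alpha$ has a pole of order $e$ there, so all three $\xi_i$ have order $\pm e$. The order of $Z$ is then an odd multiple of $e$, so the point is $0$ or $\infty$.

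Thus each $\xi_i$ is a nonconstant monomial in $x$. The constant term of the Laurent polynomial $\alpha$ is therefore $-2\rho_i$ for every $i$. Hence $A_i^\ell=\rho_i/\rho_{i+1}=1$.

*Step 3: the case $\sigma^\ell g\ne g$.*

Here $g\notin\mathbb C(z)^3$. By Lemma 1.5(a), both $g$ and $g^*$ are of symmetric type. In particular $3\mid k$, and (4) and (6) give
$$H(g)\to0\quad(x\to0),\qquad H(g)/Z\to0\quad(x\to\infty).\tag{8}$$

By Lemma 1.5(c), $\Pi_N\in\mathcal Z$. Since $\mathsf U^3$ annihilates $\ker\Pi_N$, we have $\mathsf U^3=D\,\Pi_N$, and $D\in\mathcal Z$ has order $N$. By Step 1 and Lemma 1.8, this says that
$$(\mathsf W-\lambda_1)(\mathsf W-\lambda_2)\in K\,\mathsf U^3$$
for polynomials $\lambda_1,\lambda_2\in K[\mathsf U]$ of degree at most one.

Let $e_1,e_2$ be the first two elementary symmetric functions of the $\rho_i^{-1}$. Comparison with (5) gives
$$\lambda_1+\lambda_2=1+Z+H\mathsf U,\qquad \lambda_1\lambda_2=Z(1-e_1\mathsf U+e_2\mathsf U^2).$$
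So $\{\lambda_1,\lambda_2\}=\{1-\beta_1\mathsf U,\ Z(1-\beta_2\mathsf U)\}$, where $\beta_1+\beta_2=e_1$ and $\beta_1\beta_2=e_2$. In particular $\beta_1,\beta_2\in\mathbb C$ and $H=-\beta_1-\beta_2Z$.

By (8), $\beta_1=\beta_2=0$. Thus $H=0$ and $e_1=e_2=0$. The $\rho_i$ are then the three cube roots of one number, so the $A_i^\ell$ all equal the same primitive cube root of unity.

It remains to exclude $\zeta^\ell=1$. Lemma 1.5(b) gives $\gamma_i/u_i=\gamma_0\zeta^i$. The terms of lowest order in (4) come from sets of $\ell$ isolated points. Their sum is $(\gamma_0y)^\ell$ times the coefficient of $\mu^\ell$ in $\operatorname{tr}(M_{N-1}\cdots M_0)$, where
$$M_i=\begin{pmatrix}1&1\\ \zeta^i\mu&0\end{pmatrix}.$$
If $\zeta$ has order $\ell$, this product is $M^3$ with $M=M_{\ell-1}\cdots M_0$. The trace of $M$ is invariant under $\mu\mapsto\zeta\mu$ and has degree less than $\ell$, so it equals $1$. Also $\det M=-\mu^\ell$. Hence $\operatorname{tr}M^3=1+3\mu^\ell$, which contradicts $H=0$. ∎

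### 2.2 Solutions in case (I)

By Lemma 1.5, the solutions in $\mathbb C(z)$ are those of types $0,1,2$, and there are at most three. We construct them from the Riccati reduction of [KNY1].

For $A_2=1$ and $g_2=-1$, we have $g_0g_1=-z$, and the system reduces to
$$\sigma g_1=-A_1(1-z+g_0).$$
Let $G=\sum c_jz^j$ with $c_0=1$. Either of the following substitutions solves this equation:
$$g_1=-A_1\frac{G(Qz)}{G(z)},\qquad Q^j(Q^j-1)\,c_j=(A_1^{-1}-Q^{j-1})\,c_{j-1};$$
$$g_0=-\frac{G(z/Q)}{G(z)},\qquad (1-Q^{-j})\,c_j=(1-A_0Q^{j-1})\,c_{j-1}.$$
Since $A_0$ and $A_1$ are powers of $Q$, each recurrence has a polynomial solution of degree less than $\ell$. We obtain solutions of types $0$ and $1$, respectively.

By rotation, $A_1=1$ gives a solution of type $2$. So all three types occur for $A=(Q,1,1)$. By Lemma 1.3, there are three solutions in $\mathbb C(z)$ for every $A$ in case (I).

Now let $g$ be of symmetric type. By Proposition 2.1, $\sigma^\ell g=g$. The leading term gives $\zeta^\ell=1$, and this forces $3\nmid\ell$ because $\zeta^3$ has order $\ell$.

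Suppose that two such solutions with the same $\gamma$ first differ at $x^ay$. Then $p^{a\ell}=1$, while $p^a$ is a primitive cube root of unity. This is impossible, so there are at most three solutions of symmetric type.

Conversely, if $\zeta^\ell=1$, then $A=(\zeta,\zeta,\zeta)$ belongs to case (I) and has the three solutions $\omega^j(y,y,y)$. Lemma 1.3 transports them to every $A$. This proves part (I) of Theorem 1.1.

### 2.3 Determinant formula

We turn to case (II). By Lemma 1.3 we may assume that
$$A_0=A_1=A_2=\zeta,$$
where $\zeta$ has order $N$. Then $u_i=\zeta^{-i}$ and $Z=y^N$. The seed $(y,y,y)$ is a solution that is not fixed by $\sigma^\ell$, so it has $H=0$. Its relation (5) is the equation (3) of $E$.

For a point $(U,W)$ of $E$, choose $\mu$ and $\lambda$ with $\mu^\ell=U$ and $\lambda^N=W$. Put
$$\psi_i=\sum_{j=0}^{N-1}c_j\,(\lambda\zeta^j)^i,\qquad c_j=\frac{(y\mu)^j}{\prod_{a=1}^j(1-\lambda\zeta^a)(y-\lambda\zeta^a)}.\tag{9}$$
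Equation (3) says precisely that $c_N=c_0$. Therefore $\psi_{i+N}=W\psi_i$, and
$$\psi_{i+2}=(1+y)\psi_{i+1}-y(1-\mu\zeta^i)\psi_i.\tag{10}$$
This is the equation $L\psi=\mu\psi$ for the seed. It is also the three-term recurrence of the continuous $q$-Hermite–Weber functions of [KNY1], with $(c^2,q^2,a_0^2)$ replaced by $(y,\zeta,\mu)$.

Define the $\ell\times\ell$ determinants
$$\tau_i=\det\bigl(\psi_{i+a+3b}\bigr)_{a,b=0}^{\ell-1},\qquad \theta_i=\det\bigl(\psi_{i+1+a+3b}-\psi_{i+a+3b}\bigr)_{a,b=0}^{\ell-1}.$$

**Theorem 2.2.** *The quotients*
$$\Phi_i=\zeta^\ell y\,\frac{\tau_{i+2}\,\theta_i}{\tau_i\,\theta_{i+2}}\qquad(i=0,1,2)\tag{11}$$
*are rational functions on $E$, defined over $\mathbb C(y)$. They are finite and nonzero at every $R\in E(\mathbb C(X))$. The map $R\mapsto\Phi(R)$ is a bijection from $E(\mathbb C(X))$ onto the set of solutions. The solutions in $\mathbb C(y)$ correspond to the subgroup $E(\mathbb C(Z))$.*

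Let $\overline K$ be an algebraic closure of $K$, and let
$$C=\{g\in(\overline K^*)^3:\ g_0g_1g_2=z,\ H(g)=0\}.$$
Extend $\sigma$ to the function field $K(E)$ by fixing $U$ and $W$. We derive the theorem from two propositions.

**Proposition 2.3.** *The $\Phi_i$ are nonzero elements of $\mathbb C(y)(E)$. They satisfy $h_i(\Phi)\ne0$ and $\sigma\Phi=t(\Phi)$. Outside a finite set, $\Phi$ maps $E(\overline K)$ injectively into $C$.*

**Proposition 2.4.** *The curve $C$ is irreducible. If its geometric genus is at least one, then it is smooth.*

Proposition 2.4 is proved in Appendix A.

*Proof of Theorem 2.2.* By the two propositions, $\Phi$ is birational onto $C$, and $C$ is smooth. So $\Phi$ restricts to an isomorphism, defined over $\mathbb C(y)$, from the open set where all $\Phi_i$ are finite and nonzero onto $C$.

Let $R\in E(\mathbb C(X))$. The valuation of $K(E)$ at $R$ is $\sigma$-invariant and trivial on $K$. Lemma 1.4 with $\operatorname{ord}z=0$ shows that all $\Phi_i$ and $h_i(\Phi)$ are units at $R$. Evaluating $\sigma\Phi=t(\Phi)$ at $R$ shows that $\Phi(R)$ is a solution.

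Conversely, a solution $g$ lies on $C$ by Proposition 2.1. Hence $g=\Phi(R)$ for a unique $R\in E(K)$. Then
$$(\sigma\Phi)(\sigma R)=\sigma g=t(g)=(\sigma\Phi)(R).$$
The map $\sigma\Phi$ is an isomorphism over the conjugate curve $\sigma C$, so $\sigma R=R$. The last assertion holds because the fixed field of $\sigma$ in $\mathbb C(y)$ is $\mathbb C(Z)$. ∎

*Proof of Proposition 2.3.* We work over $\overline K$. The symbols $L,B,\chi,\mathsf U,\mathcal Z$ refer to the seed.

*The determinants do not vanish identically.* Put $x_j=\lambda\zeta^j$ and let $\Delta$ denote the Vandermonde product. The Cauchy–Binet formula gives
$$\tau_i=\sum_{|J|=\ell}\Delta\bigl((x_j)_{j\in J}\bigr)\,\Delta\bigl((x_j^3)_{j\in J}\bigr)\prod_{j\in J}c_jx_j^i,$$
where $J\subset\{0,\dots,N-1\}$. The same formula holds for $\theta_i$, with $c_j(x_j-1)$ in place of $c_j$.

The curve $Z\mu^N=(\lambda^N-1)(\lambda^N-Z)$ is irreducible. At its point $(\mu,\lambda)=(0,y)$, the function $\mu$ is a local parameter and $c_j$ has order $j$. There the set $J=\{0,\dots,\ell-1\}$ gives the unique term of lowest order, since the numbers $y^3Q^j$ for $j\in J$ are distinct. So $\tau_i$ and $\theta_i$ are nonzero functions.

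Both are multiplied by $W^\ell$ under $i\mapsto i+N$. After removing finitely many points of $E$, we may thus assume that all $\tau_i\theta_i\ne0$, that $U\ne0$, $U^3\neq1$, and that $2W\ne1+Z$.

*A Darboux transformation.* For $R=(U,W)$, let $\mathcal N_R$ be the space of sequences on which $\mathsf U=U$ and $\mathsf W=W$. It is the direct sum of one line for each $\ell$-th root of $U$, because $\mathsf W$ has the distinct eigenvalues $W$ and $1+Z-W$ on each corresponding eigenspace of $L$. Since $LS^{3b}\psi=Q^b\mu S^{3b}\psi$, the sequences $S^{3b}\psi$ with $0\le b<\ell$ form a basis.

Define $D$ by
$$(D\varphi)_i=\frac{(-1)^\ell}{\theta_i}\det\bigl(\psi_{i+a},\ \psi_{i+a+3},\ \dots,\ \psi_{i+a+3(\ell-1)},\ \varphi_{i+a}\bigr)_{a=0}^{\ell}.$$
It is regular, with top coefficient $(-1)^\ell\tau_i/\theta_i$. It is the unique operator of order $\ell$ with $\ker D=\mathcal N_R$ and $D1=1$. Hence $D$ is periodic and does not depend on the choice of $\lambda$ and $\mu$. This shows that $\Phi_i\in\mathbb C(y)(E)$, that $\Phi_{i+3}=\Phi_i$, and that $\Phi_0\Phi_1\Phi_2=z$.

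Since $L$ preserves $\mathcal N_R$, $(*)$ gives $DL=L'D$ with $L'$ of order two. We have $L'1=0$. Comparing extreme coefficients shows that $L'$ has bottom coefficient $u_i$ and top coefficient $u_i/\Phi_i(R)$. Thus $L'=L(\Phi(R))$. By Proposition 1.7, $\Phi(R)\in C$.

*Time evolution.* Let a bar denote the replacement of $y$ by $\zeta y$, with $R$ unchanged. The operator $B$ maps $\mathcal N_R$ isomorphically onto $\overline{\mathcal N}_R$, since $\ker B\subset\ker L$ and $U\ne0$. By $(*)$,
$$\overline DB=B'D,$$
where $B'$ is regular of order one and $B'1=1$.

The sequence $D\chi$ is nonzero, lies in $\ker L'$, has $S^3$-eigenvalue $z$, and is annihilated by $B'$. Therefore $B'=B(\Phi(R))$, and in particular $h_i(\Phi)\ne0$. Next,
$$B'L'D=\overline DBL=\overline D\,\overline L\,B=\overline{L'}B'D.$$
So $B'L'=\overline{L'}B'$, and Lemma 1.6 gives $\overline\Phi=t(\Phi)$.

*Injectivity.* Suppose that $R_1=(U_1,W_1)$ and $R_2=(U_2,W_2)$ give the same $L'$, with operators $D_1$ and $D_2$. By $(*)$, we can write $\mathsf U-U_1=\widetilde DD_1$. Here $\widetilde D$ is periodic of order $\ell$, its top coefficient vanishes nowhere, and $\widetilde DL'=L\widetilde D$. Hence $\widetilde DD_2\in\mathcal Z$.

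The algebra $\mathcal Z$ has no element of order $\ell$, since otherwise the elliptic curve $E$ would have a polynomial parametrization. As $\widetilde DD_2$ has order $2\ell$ and annihilates $\mathcal N_{R_2}$, Lemma 1.8 gives $\widetilde DD_2=\kappa(\mathsf U-U_2)$ with $\kappa\ne0$. Thus
$$\widetilde D\,(D_2-\kappa D_1)=\kappa\,(U_1-U_2).$$
The left side has order at least $\ell$ unless $D_2=\kappa D_1$. So $\mathcal N_{R_1}=\mathcal N_{R_2}$, and $R_1=R_2$. ∎

### 2.4 The Mordell–Weil group

Write $k=3k'$. Since $\zeta=p^{k'}$ has order $N$, we have
$$N=n/\gcd(n,k'),\qquad d=k'/\gcd(n,k').$$
Hence $\gcd(d,N)=1$. Conversely, every $d$ prime to $N$ occurs: take $k=3d$, and let $p$ be the $N$-th root of unity with $p^d=\zeta$.

The curve $E$ is isotrivial, and its rank can be found by a standard Hodge-theoretic method [Shi, Hei, Lib]. We carry out the computation.

Let $Y$ be the smooth projective curve $v^3=X^d(1-X^d)$. As $3\nmid d$, this cover of the $X$-line has $d+2$ branch points, so $Y$ has genus $d$. The substitution
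$$\alpha=ZU/v^2,\qquad\beta=(W-1)/(1-Z)$$
turns (3) into the constant curve $E_0:\ \beta^2+\beta=\alpha^3$.

Thus $E(\mathbb C(X))$ is the group of morphisms $Y\to E_0$ that intertwine $\delta:v\mapsto\omega v$ with $\alpha\mapsto\omega\alpha$. The constant morphisms form a group $\mathbb Z/3$. Since $\delta$ has a fixed point, the quotient is the free abelian group of equivariant homomorphisms $\operatorname{Jac}Y\to E_0$.

Up to a rational factor, such a homomorphism is an equivariant morphism of Hodge structures $H^1(E_0,\mathbb Q)\to H^1(Y,\mathbb Q)$. It is determined by the image of the holomorphic class, on which the action is multiplication by $\omega$. Consequently $r=2\dim_{\mathbb Q(\omega)}\Lambda$, where
$$\Lambda=\{\varpi\in H^1(Y,\mathbb Q(\omega)):\ \delta^*\varpi=\omega\varpi,\ \varpi\text{ has type }(1,0)\}.$$

A basis of holomorphic differentials on $Y$ is
$$\frac{X^j\,dZ}{v^2}\quad\Bigl(|j|<\frac d3\Bigr),\qquad\qquad \frac{X^{-j}\,dZ}{v}\quad\Bigl(\frac d3<j<\frac{2d}3\Bigr).$$
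The first family and the complex conjugates of the second span the $\omega$-eigenspace of $\delta^*$. Let $\varepsilon$ be the automorphism $X\mapsto e^{2\pi i/d}X$ of $Y$ that fixes $v$. On this eigenspace, each number $e^{2\pi ij/d}$ is a simple eigenvalue of $\varepsilon^*$. Its eigenline has type $(1,0)$ exactly when $j/d$ is at distance less than $1/3$ from $\mathbb Z$.

The space $\Lambda$ is stable under $\varepsilon^*$. Since $3\nmid d$, the cyclotomic polynomials of orders $e\mid d$ are irreducible over $\mathbb Q(\omega)$. Hence $\dim\Lambda=\sum\varphi(e)$, where $\varphi$ is Euler's function and the sum runs over those $e\mid d$ for which every reduced fraction $j/e$ is at distance less than $1/3$ from $\mathbb Z$.

This condition fails in the following cases:

- $e=2$, with $j=1$;
- odd $e\ge3$, with $j=(e-1)/2$;
- $e\equiv0\pmod4$ and $e\ge8$, with $j=e/2-1$;
- $e\equiv2\pmod4$ and $e\ge14$, with $j=e/2-2$.

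It holds for the remaining values $e=1,4,6,10$, and $6\nmid d$. Since $\varphi(1)=1$, $\varphi(4)=2$ and $\varphi(10)=4$, we obtain the stated rank. This completes the proof of Theorem 1.1. ∎

*Proof of Corollary 1.2.* In case (I) all solutions are rational in $z^{1/3}$. In case (II), let $d_0$ be the least common multiple of those among $1,4,10$ that divide $d$.

Then $\varepsilon^{d_0}$ acts trivially on $\Lambda$, and hence on $E(\mathbb C(X))$ modulo torsion. It also fixes the torsion subgroup $\mathbb Z/3$, and its order is prime to 3. So it acts trivially on the whole group. Thus every point is rational in $Z^{1/d_0}$, and every solution is rational in $z^{1/(3d_0)}$. Here $3d_0\mid60$, and $d_0=1$ when $\ell$ is even.

For odd $\ell$ we may take $k=12$ and $d=4$. For $\gcd(\ell,10)=1$ we may take $k=30$ and $d=10$. In both cases the rank exceeds the rank 2 of $E(\mathbb C(Z))$. So infinitely many solutions lie outside $\mathbb C(y)$.

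Bäcklund transformations preserve the field generated by a solution, so these are not transforms of $q$-Okamoto solutions. They are not transforms of Riccati solutions either, because no parameter in the orbit has any $A_i$ in $Q^{\mathbb Z}$. ∎

## 3. Discussion

### 3.1 An explicit new solution

For $d=4$, the curve $E$ has the point
$$U=\frac{(X^2-1)^2}{4X^2},\qquad W=1+\frac{(X^2-1)(X+1)^4}{8X}.$$
Indeed, $W-X^4=(X^2-1)(X-1)^4/(8X)$, and (3) follows at once. This point is not defined over $\mathbb C(Z)$. So (11) turns it into a new solution for every odd $\ell$.

For $\ell=1$, take $z=x^{12}$, $p=\omega$ and $A_i=\omega$, so that $y=x^4$ and $X=x^3$. From (10) and $\psi_{i+3}=W\psi_i$ we find
$$\frac{\theta_i}{\tau_i}=\frac{W-1-\omega^iyU(y-\omega^2)}{1+y+y^2+\omega^{i+1}yU}.$$
The solution is therefore
$$g_i=\omega x^4\,\frac{m_i\,n_{i+2}}{m_{i+2}\,n_i},$$
where
$$m_i=(x^3+1)^3-2\omega^ix(x^3-1)(x^4-\omega^2),$$
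$$n_i=4x^2(1-x^2+x^4)+\omega^{i+1}(x^2-1)(x^6-1).$$

### 3.2 Comparison and remaining questions

The Toeplitz formula of [KNY1] uses continuous $q$-Hermite–Weber functions with a constant parameter, and it applies on the reflection hyperplanes. Formula (11) uses the same recurrence away from those hyperplanes. Its parameter $\mu$ may depend on the independent variable, provided that $\mu^\ell$ and the multiplier $W$ are $\sigma$-invariant. This freedom produces the new solutions.

For $d=10$ the additional points are obtained from Hodge theory, and we have not written their coordinates. We have also not treated algebraic solutions with branch points in $\mathbb C^*$. Such solutions can occur only at roots of unity, because the branch locus is finite and invariant under $z\mapsto Qz$.

## Appendix A. The curve $H=0$

We prove Proposition 2.4. Here $A_i=\zeta$, and $H$ is regarded as a Laurent polynomial on the torus $g_0g_1g_2=z$ over $\overline K$.

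*Newton polygon.* Every monomial $g_0^{n_0}g_1^{n_1}g_2^{n_2}$ in (4) has $0\le n_i\le\ell$. So the Newton polygon lies in the hexagon $|n_i-n_j|\le\ell$.

On the edge $n_1-n_0=\ell$, the set $J$ consists of the runs $\{3j+1\}$ or $\{3j+1,3j+2\}$, one for each $j$. On the opposite edge, the runs are $\{3j\}$ or $\{3j-1,3j\}$. Up to nonzero constants, the six edge polynomials are therefore
$$g_{i+1}^\ell(1+g_{i+2})^\ell,\qquad g_i^\ell(1+g_{i+2}/A_{i+2})^\ell\qquad(i=0,1,2).$$
In particular, the Newton polygon is the whole hexagon.

*Irreducibility.* Let $H_1$ be a factor of $H$. Its edge polynomials are monomials times $(1+g_i)^{m_i}$ and $(1+g_i/A_i)^{m_i'}$, where $0\le m_i,m_i'\le\ell$. Multiply the ratios of consecutive vertex terms once around its Newton polygon. This gives
$$\prod_{i=0}^2 g_i^{m_i}(A_i/g_i)^{m_i'}=1\qquad\text{on the torus.}$$
Hence $m_i-m_i'=e$ is independent of $i$, and $z^e\zeta^{m_0'+m_1'+m_2'}=1$.

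Since $z$ is transcendental, $e=0$. Since $\zeta$ has order $3\ell$, the $m_i=m_i'$ are all $0$ or all $\ell$. So $H_1$ or $H/H_1$ is a unit, and $H$ is irreducible.

*Smoothness.* The toric surface of the hexagon is the del Pezzo surface of degree 6. The closure $\overline C$ of $C$ is linearly equivalent to $\ell$ times the anticanonical divisor. By adjunction, its arithmetic genus is $1+3\ell(\ell-1)$. It meets each of the six boundary curves at one point. We show that each of these points has multiplicity at least $\ell$.

At the point where $g_1=\infty$ and $g_2=-1$, local coordinates are $\epsilon=1/g_1$ and $1+g_2$, and a local equation of $\overline C$ is $\epsilon^\ell H$. Put $1+g_2=\epsilon s$ with $s$ generic. As $\epsilon\to0$,
$$t(g)\longrightarrow\Bigl(A_0\frac{s+z}{1-z},\ -A_1\frac{1-z}{1+s},\ -A_2\frac{z(1+s)}{s+z}\Bigr).$$
So $H(g)=H(t(g))$ stays finite, and $\epsilon^\ell H$ vanishes to order at least $\ell$ along a generic line. Rotation gives the same conclusion at two more points. The identity $H(g^*)=H(g)/Z$ gives it at the other three.

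These six points lower the genus by at least $6\binom\ell2=3\ell(\ell-1)$. A singular point of $C$ would lower it further, making the geometric genus zero. This proves Proposition 2.4. ∎
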